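\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bmm}{\boldsymbol m}
\newcommand{\prob}{\mathcal P}
\newcommand{\cyl}{\mathfrak C}
\newcommand{\sfd}{\mathsf d}
\newcommand{\rmD}{\mathrm D}
\newcommand{\rmC}{\mathrm C}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
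\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title[Strong density in Wasserstein Sobolev spaces]{Strong density in Wasserstein Sobolev spaces: cylinder functions, Lipschitz functions and the Radon--Nikod\'ym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the separable Banach spaces $\B$ over which Sobolev functions can be approximated in norm by regular ones, whatever the reference measure. For $p,q\in(1,+\infty)$, cylinder functions are norm dense in the Wasserstein Sobolev space $H^{1,q}(\prob_p(\B),W_p,\mm)$ for every finite Borel measure $\mm$ if and only if both $\B$ and $\B^*$ have the Radon--Nikod\'ym property. The same condition, which is strictly weaker than reflexivity, is necessary and sufficient for the density of Lipschitz functions, and for the corresponding statements in the weighted spaces $H^{1,q}(\B,\mm)$. It also characterizes the spaces on which every Sobolev function has a strongly measurable differential.
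\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calculus on a metric measure space rests on approximation by regular functions. This is especially true on spaces of probability measures, where cylinder functions are the ones that can be differentiated explicitly and used in approximation schemes \cite{FSS,FS}. The approximation can be required in energy or in norm. Over Banach spaces and their Wasserstein spaces the first is always possible, and this paper determines when the second is. We begin by recalling the two notions and what is known about them.

Let $(Z,\sfd)$ be a complete and separable metric space, $\mm$ a finite nonnegative Borel measure on $Z$, and $q\in(1,+\infty)$. Following \cite{Cheeger,AGS}, the Cheeger energy of $f\in L^q(Z,\mm)$ is
\[
\mathsf{CE}_q(f):=\inf\Big\{\liminf_n\int_Z(\lip f_n)^q\d\mm:\ f_n\in\Lip_b(Z),\ f_n\to f\text{ in }L^q(Z,\mm)\Big\},
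\]
where $\Lip_b(Z)$ is the space of bounded Lipschitz functions and $\lip f(x):=\lim_{r\downarrow0}\Lip(f|_{\mathrm B(x,r)})$. When finite, the energy equals $\int|\rmD f|^q\d\mm$, where $|\rmD f|=|\rmD f|_{\star,q}$ is the minimal relaxed gradient. The functions of finite energy form the Banach space $H^{1,q}(Z,\sfd,\mm)$, with norm $(\|f\|_{L^q}^q+\mathsf{CE}_q(f))^{1/q}$. A vector space $\mathcal A\subset\Lip_b(Z)$ is \emph{dense in energy} if every $f\in H^{1,q}$ admits $f_n\in\mathcal A$ with
\begin{equation}\label{eq:energy}
f_n\to f,\qquad \lip f_n\to|\rmD f|\qquad\text{in }L^q(Z,\mm),
\end{equation}
and it is \emph{strongly dense} if one can achieve
\begin{equation}\label{eq:strong}
f_n\to f,\qquad |\rmD(f_n-f)|\to0\qquad\text{in }L^q(Z,\mm).
\end{equation}
Strong density is the analogue of the Meyers--Serrin theorem. It is what one needs in order to extend a continuous identity from regular functions to all Sobolev functions.

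If $H^{1,q}$ is reflexive, Mazur's lemma turns \eqref{eq:energy} into \eqref{eq:strong}. Reflexivity is known for doubling spaces \cite{Cheeger,ACD}, for spaces of finite Hausdorff dimension \cite{EBS}, and for reflexive Banach spaces with an arbitrary measure \cite{Savare}; see \cite{PR} for the resulting differential calculus. On a general separable Banach space, smooth cylindrical functions are dense in energy \cite{Savare,LP,Pasqualetto}. Whether Lipschitz functions are strongly dense without any further assumption was asked in \cite[Section 1.2]{EB}.

Let now $\B$ be a real separable Banach space and let $(\prob_p(\B),W_p)$ be its $p$-Wasserstein space, $p\in(1,+\infty)$. Denote by $\rmC^1_b(\B)$ the space of bounded Lipschitz functions of class $\rmC^1$, and by $\cyl$ the algebra of cylinder functions
\begin{equation}\label{eq:cyl}
F(\mu)=\psi\Big(\int_\B\phi_1\d\mu,\dots,\int_\B\phi_N\d\mu\Big),\qquad\psi\in\rmC^1_b(\R^N),\quad\phi_i\in\rmC^1_b(\B).
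\end{equation}
For Hilbert spaces and $p=q=2$, Fornasier, Savar\'e and Sodini \cite{FSS} proved that $\cyl$ is strongly dense for every $\mm$. Sodini \cite{Sodini} proved that $\cyl$ is dense in energy for all $\B,p,q,\mm$. He also showed that the Sobolev space is reflexive when $\B$ is, so that strong density holds in that case.

Our main result gives the exact condition on $\B$.

\begin{theorem}\label{thm:main}
Let $\B$ be a separable Banach space and let $p,q\in(1,+\infty)$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item Both $\B$ and $\B^*$ have the Radon--Nikod\'ym property.
\item For every finite Borel measure $\mm$ on $\prob_p(\B)$, the algebra $\cyl$ is strongly dense in $H^{1,q}(\prob_p(\B),W_p,\mm)$.
\item For every finite Borel measure $\mm$ on $\prob_p(\B)$, bounded Lipschitz functions are strongly dense in $H^{1,q}(\prob_p(\B),W_p,\mm)$.
\item For every finite Borel measure $\mm$ on $\B$, $\rmC^1_b(\B)$ is strongly dense in $H^{1,q}(\B,\mm)$.
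\item For every finite Borel measure $\mm$ on $\B$, $\Lip_b(\B)$ is strongly dense in $H^{1,q}(\B,\mm)$.
\end{enumerate}
\end{theorem}

Condition (a) holds whenever $\B^{**}$ is separable, for instance for the James space \cite{James}. The theorem therefore covers Sobolev spaces that are not reflexive (Corollary \ref{cor:sep}). Neither half of (a) implies the other, as $\ell^1$ and $c_0$ show. The theorem also shows that, once all measures are considered, arbitrary Lipschitz functions approximate no better than smooth ones.

When (a) fails, the obstruction is present at almost every point, and it persists if the Lipschitz condition is replaced by any prescribed modulus of continuity.

\begin{theorem}\label{thm:neg}
Let $\B$ be a separable Banach space such that $\B$ or $\B^*$ fails the Radon--Nikod\'ym property. Let $\omega:[0,+\infty)\to[0,+\infty)$ be nondecreasing with $\omega(0+)=0$. Then there are a probability measure $\mm$ on $\B$ with compact support $X$, a continuous $f:X\to\R$ and $c>0$ with the following property. For every $q\in(1,+\infty)$ we have $f\in H^{1,q}(\B,\mm)$, $|\rmD f|\le1$, and
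\begin{equation}\label{eq:gap}
|\rmD(f-g)|\ge c\qquad\mm\text{-a.e.}
\end{equation}
for every $g\in H^{1,q}(\B,\mm)$ which satisfies, for some $C\ge0$,
\begin{equation}\label{eq:modulus}
|g(x)-g(y)|\le C\,\omega(\|x-y\|)\qquad\text{for all }x,y\in X.
\end{equation}
\end{theorem}

With $\omega(r)=1/\log(e+1/r)$, this excludes all H\"older functions at once. Each of these Banach spaces thus contains a compact set on which the question of \cite{EB} has a negative answer, although continuous Sobolev functions are always strongly dense \cite{EBPC}. (In the different setting of energy forms on an interval that are not Cheeger energies of the Euclidean distance, non-density of H\"older functions appears in \cite{AA}.)

To prove sufficiency we use the fact that strong density does not depend on the choice of an equivalent norm, whereas convergence in energy does. We apply Sodini's theorem to a norm whose dual has the weak$^*$ Kadec--Klee property. Convex combinations of the differentials of the approximating functions converge weakly$^*$ at almost every point. Since curves in $\B$ have velocities in $\B$, this is enough to pass to the limit in the chain rule. Hence no norm is lost in the limit, and the convergence is strong.

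Necessity requires two constructions. As in the non-reflexive example of \cite{ACD}, the measures come from infinite products of intervals. If $\B^*$ is not separable, we use a tree of weak$^*$ open sets, as in Stegall's theorem \cite{Stegall}, to produce at infinitely many scales pairs of nearly coincident segments on which $f$ has different slopes. If $\B$ fails the Radon--Nikod\'ym property, its dual may be separable, and we use oscillating curves in place of segments. Building such curves from a divergent martingale is classical; see \cite[Chapter 5]{BL} and \cite{Ostrovskii}. We give each scale of oscillation its own phase. Shifting the phases of all the fine scales together produces curves that are almost closed, and along which $f$ grows at a definite rate.

\medskip
\noindent\textbf{\emph{Plan of the paper.}} \textbf{Section \ref{sec:prelim}} collects the known results that we use. \textbf{Section \ref{sec:pos}} proves the strong density of cylinder functions under (a). \textbf{Section \ref{sec:neg}} proves Theorem \ref{thm:neg}. In \textbf{Section \ref{sec:cons}} we deduce Theorem \ref{thm:main} and discuss differentials, separability and the exponent $p=1$.

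\section{Metric Sobolev spaces, Wasserstein spaces and Banach spaces}\label{sec:prelim}

Conjugate exponents are denoted by $p'$ and $q'$, the metric speed of a curve $\gamma$ by $|\dot\gamma_t|$, and evaluation at time $t$ by $\mathsf e_t$. The norm of $\B^*$ is $\|\cdot\|_*$.

\subsection{Weak upper gradients}
Let $(Z,\sfd,\mm)$ and $q$ be as in the introduction.

\begin{definition}
A \emph{test plan} is a Borel probability measure $\pi$ on $\rmC([0,1];Z)$, concentrated on absolutely continuous curves, such that $\int\int_0^1|\dot\gamma_t|^{q'}\d t\d\pi<+\infty$ and $(\mathsf e_t)_\sharp\pi\le C\mm$ for some $C$ and all $t$. A Borel function $G\ge0$ is a \emph{weak upper gradient} of a Borel function $f$ if, for every test plan $\pi$,
\[
|f(\gamma_1)-f(\gamma_0)|\le\int_0^1G(\gamma_t)|\dot\gamma_t|\d t\qquad\text{for $\pi$-a.e.\ }\gamma.
\]
\end{definition}

This notion is not affected by changing $f$ or $G$ on $\mm$-negligible sets.

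\begin{theorem}[\cite{AGS}]\label{thm:ags}
A function $f\in L^q(Z,\mm)$ belongs to $H^{1,q}(Z,\sfd,\mm)$ if and only if it has a weak upper gradient in $L^q(Z,\mm)$. In this case $|\rmD f|$ is the $\mm$-a.e.\ smallest one.
\end{theorem}

\begin{remark}\label{rem:inv}
We will use three standard consequences.
\begin{enumerate}[(i)]
\item If $X\subset Z$ is closed and has full measure, test plans are concentrated on curves in $X$. So the Sobolev spaces over $X$ and over $Z$ coincide, with the same minimal gradients. By McShane's theorem, $\Lip_b(X)$ and $\Lip_b(Z)$ define the same subspace.
\item Replacing $\sfd$ by a bi-Lipschitz equivalent distance preserves $H^{1,q}$ and changes $|\rmD f|$ at most by a constant factor.
\item The map $x\mapsto\delta_x$ is an isometry of $\B$ onto a closed subset of $\prob_p(\B)$. By (i), it identifies $H^{1,q}(\B,\mm)$ with the Wasserstein Sobolev space of the image measure.
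\end{enumerate}
\end{remark}

\subsection{Cylinder functions and curves of measures}
Let $\B$ be a separable Banach space and $p\in(1,+\infty)$. For a map $\xi$ on $\prob_p(\B)\times\B$ with values in $\B^*$ we write
\[
\|\xi\|_\mu:=\Big(\int_\B\|\xi(\mu,x)\|_*^{p'}\d\mu(x)\Big)^{1/p'},
\]
and we use the same notation for real valued maps. The differential of the function \eqref{eq:cyl} is the bounded continuous map
\[
\rmD F(\mu,x):=\sum_{i=1}^N\partial_i\psi\Big(\int_\B\phi_1\d\mu,\dots,\int_\B\phi_N\d\mu\Big)\nabla\phi_i(x)\in\B^*.
\]

\begin{theorem}[{\cite[Proposition 4.7 and Theorem 1.1]{Sodini}}]\label{thm:sodini}
For $F\in\cyl$ and $\mu\in\prob_p(\B)$ we have $\lip F(\mu)=\|\rmD F\|_\mu$. For every finite Borel measure $\mm$ and every $q\in(1,+\infty)$, the algebra $\cyl$ is dense in energy in $H^{1,q}(\prob_p(\B),W_p,\mm)$.
\end{theorem}

In particular $\rmD F(\mu,\cdot)$ is determined $\mu$-a.e.\ by $F$ and depends linearly on it. We also need Lisini's superposition theorem.

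\begin{theorem}[\cite{Lisini}]\label{thm:lisini}
Let $(\mu_t)_{t\in[0,1]}$ be a Lipschitz curve in $\prob_p(\B)$. There is a Borel probability measure $\eta$ on $\rmC([0,1];\B)$, concentrated on absolutely continuous curves, such that $(\mathsf e_t)_\sharp\eta=\mu_t$ for all $t$ and $\int|\dot u_t|^p\d\eta(u)=|\dot\mu_t|^p$ for a.e.\ $t$.
\end{theorem}

\subsection{The Radon--Nikod\'ym property}
The property enters only through the following classical facts. For (1) and (2) see \cite[Chapter 5]{BL} and \cite[Chapter 2]{Pisier}, and for (3) see \cite{Stegall}. Fact (4) is the renorming theorem of Kadec and Klee \cite[Section 1.b]{LT}.

\begin{theorem}\label{thm:rnp}
Let $\B$ be a separable Banach space.
\begin{enumerate}[\rm(1)]
\item If $\B$ has the Radon--Nikod\'ym property, every absolutely continuous $u:[0,1]\to\B$ has a derivative $u_t'\in\B$ for a.e.\ $t$, and $\|u'_t\|=|\dot u_t|$.
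\item If $\B$ fails it, there are $\eps>0$ and a $\B$-valued martingale $(M_k)_k$, adapted to finite $\sigma$-algebras whose atoms have positive probability, such that $\|M_k\|\le1$ and $\|M_{k+1}-M_k\|\ge\eps$ everywhere, for all $k$.
\item $\B^*$ has the Radon--Nikod\'ym property if and only if it is separable.
\item If $\B^*$ is separable, $\B$ has an equivalent norm whose dual norm satisfies
\begin{equation}\label{eq:kk}
\xi_n\overset{*}{\rightharpoonup}\xi,\quad\limsup_n\|\xi_n\|_*\le\|\xi\|_*\qquad\Longrightarrow\qquad\|\xi_n-\xi\|_*\to0.
\end{equation}
\end{enumerate}
\end{theorem}

\section{Strong density of cylinder functions}\label{sec:pos}

In this section $p,q\in(1,+\infty)$, $Z:=\prob_p(\B)$, and $\mm$ is a finite Borel measure on $Z$. As in \cite{FSS}, we regard differentials as functions on $Z\times\B$, endowed with the finite measure
\[
\bmm:=\int_Z\delta_\mu\otimes\mu\d\mm(\mu).
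\]

\begin{theorem}\label{thm:pos}
Suppose that $\B$ has the Radon--Nikod\'ym property and that $\B^*$ is separable. For every $F\in H^{1,q}(Z,W_p,\mm)$ there are $F_n\in\cyl$ and a Borel map $\xi:Z\times\B\to\B^*$ such that
\[
F_n\to F\text{ in }H^{1,q}(Z,W_p,\mm),\qquad\int_Z\|\rmD F_n-\xi\|_\mu^q\d\mm(\mu)\to0.
\]
\end{theorem}

\begin{proof}
Neither the hypotheses nor, by Remark \ref{rem:inv}(ii), the conclusion change under an equivalent renorming of $\B$. We may thus assume \eqref{eq:kk}. Fix Borel representatives of $F$ and $|\rmD F|$. Theorem \ref{thm:sodini}, applied to the new norm, gives $E_k\in\cyl$ with $E_k\to F$ and $\lip E_k\to|\rmD F|$ in $L^q(Z,\mm)$. Passing to a subsequence, we may assume that both convergences hold $\mm$-a.e.\ and that
\[
G:=\sup_k\lip E_k\in L^q(Z,\mm).
\]

\emph{Claim 1.} There are $F_n\in\cyl$ converging to $F$ in $L^q(Z,\mm)$, Borel maps $h_n,h:Z\times\B\to[0,+\infty)$ and $\xi:Z\times\B\to\B^*$, and a Borel set $Z_0\subset Z$ of full measure, such that for every $\mu\in Z_0$
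\begin{gather}
F_n(\mu)\to F(\mu),\qquad\sup_n\|h_n\|_\mu\le G(\mu)<+\infty,\qquad\limsup_n\|h_n\|_\mu\le|\rmD F|(\mu),\label{eq:c1}\\
\|\rmD F_n\|_*\le h_n,\quad h_n\to h,\quad\rmD F_n\overset{*}{\rightharpoonup}\xi\qquad\text{at $(\mu,x)$, for $\mu$-a.e.\ }x.\label{eq:c2}
\end{gather}

\emph{Proof of claim 1.} Let $r:=\min\{p',q\}>1$ and let $(x_j)_j$ be dense in the unit ball of $\B$. By Jensen's inequality,
\[
\int\|\rmD E_k\|_*^r\d\bmm\le\int_Z\|\rmD E_k\|_\mu^r\d\mm\le\int_ZG^r\d\mm<+\infty.
\]
So the vectors $\big(\|\rmD E_k\|_*,(2^{-j}\la\rmD E_k,x_j\ra)_j\big)$ are bounded in the reflexive space $\ell^r(L^r(\bmm))$. By Mazur's lemma, suitable finite convex combinations of their tails, with coefficients $(\theta_{n,k})_{k\ge n}$, converge in norm. After passing to a subsequence, every component converges $\bmm$-a.e. Put
\[
F_n:=\sum_k\theta_{n,k}E_k,\qquad h_n:=\sum_k\theta_{n,k}\|\rmD E_k\|_*.
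\]
On a Borel set of full $\bmm$-measure, $h_n$ has a finite limit $h$ and $\la\rmD F_n,x_j\ra$ converges for every $j$. On this set $(\rmD F_n)_n$ is pointwise bounded, so it has a weak$^*$ limit $\xi$. Set $h=0$ and $\xi=0$ elsewhere. The map $\xi$ is Borel, because $\B^*$ is separable and $\|\xi-\lambda\|_*=\sup_j\la\xi-\lambda,x_j\ra$ is Borel for each $\lambda\in\B^*$.

Now \eqref{eq:c2} holds for $\mm$-a.e.\ $\mu$ by the definition of $\bmm$. The other assertions follow from the choice of $E_k$ and from $\|h_n\|_\mu\le\sum_k\theta_{n,k}\lip E_k(\mu)$.

\smallskip
By weak$^*$ lower semicontinuity of the norm, $\|\xi\|_*\le h$. Fatou's lemma then gives
\begin{equation}\label{eq:chain}
\|\xi\|_\mu\le\|h\|_\mu\le\liminf_n\|h_n\|_\mu\le\limsup_n\|h_n\|_\mu\le|\rmD F|(\mu)\qquad\text{for }\mu\in Z_0.
\end{equation}

\emph{Claim 2.} The function $\mu\mapsto\|\xi\|_\mu$ is a weak upper gradient of $F$.

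\emph{Proof of claim 2.} Let $\pi$ be a test plan. The bound on its marginals and H\"older's inequality show that $\pi$-a.e.\ $\gamma$ satisfies
\[
\gamma_0,\gamma_1\in Z_0,\qquad\int_0^1\mathbf 1_{Z\setminus Z_0}(\gamma_t)|\dot\gamma_t|\d t=0,\qquad\int_0^1G(\gamma_t)|\dot\gamma_t|\d t<+\infty.
\]
Fix such a curve, which we may assume to have length $L>0$, and let $(\mu_t)_{t\in[0,1]}$ be its reparametrization with constant speed $L$. Line integrals are invariant under reparametrization. Hence $\mu_t\in Z_0$ for a.e.\ $t$, and $t\mapsto G(\mu_t)$ is integrable.

Let $\eta$ be given by Theorem \ref{thm:lisini}. By Theorem \ref{thm:rnp}(1), the derivative $u'_t\in\B$ exists for $\mathrm dt\otimes\eta$-a.e.\ $(t,u)$. It is jointly measurable, being a limit of difference quotients, and $\int\|u_t'\|^p\d\eta=L^p$ for a.e.\ $t$. For $\phi\in\rmC_b^1(\B)$, Fubini's theorem shows that $t\mapsto\int\phi\d\mu_t$ is a primitive of $t\mapsto\int\la\nabla\phi(u_t),u'_t\ra\d\eta$. By the chain rule,
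\begin{equation}\label{eq:ftc}
F_n(\mu_1)-F_n(\mu_0)=\int_0^1\int\la\rmD F_n(\mu_t,u_t),u'_t\ra\d\eta(u)\d t.
\end{equation}

For a.e.\ $t$, the inner integrand converges $\eta$-a.e.\ to $\la\xi(\mu_t,u_t),u'_t\ra$. This follows from \eqref{eq:c2}, because $u_t$ has law $\mu_t$ and $u_t'$ is an element of $\B$. The integrands are also uniformly $\eta$-integrable, since for every Borel set $A$ of curves
\[
\int_A|\la\rmD F_n(\mu_t,u_t),u'_t\ra|\d\eta\le G(\mu_t)\Big(\int_A\|u'_t\|^p\d\eta\Big)^{1/p}.
\]
So the inner integrals converge by Vitali's theorem, and they are dominated by $LG(\mu_t)$. Passing to the limit in \eqref{eq:ftc} and using H\"older's inequality, we get
\[
|F(\gamma_1)-F(\gamma_0)|\le L\int_0^1\|\xi\|_{\mu_t}\d t=\int_0^1\|\xi\|_{\gamma_t}|\dot\gamma_t|\d t.
\]

\emph{Claim 3.} We have $\int_Z\|\rmD F_n-\xi\|_\mu^q\d\mm\to0$.

\emph{Proof of claim 3.} By claim 2 and Theorem \ref{thm:ags}, all the inequalities in \eqref{eq:chain} are equalities for $\mm$-a.e.\ $\mu\in Z_0$. Fix such a $\mu$. Then $\|\xi\|_*=h$ holds $\mu$-a.e., so \eqref{eq:c2} and \eqref{eq:kk} give $\|\rmD F_n-\xi\|_*\to0$ $\mu$-a.e. Moreover $h_n(\mu,\cdot)\to h(\mu,\cdot)$ in $L^{p'}(\mu)$, since there is convergence $\mu$-a.e.\ and convergence of the norms. From $\|\rmD F_n-\xi\|_*\le h_n+h$ and Vitali's theorem we obtain $\|\rmD F_n-\xi\|_\mu\to0$. This quantity is at most $2G(\mu)$, so the claim follows by dominated convergence.

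\smallskip
Finally, $|\rmD(F_n-F_m)|(\mu)\le\lip(F_n-F_m)(\mu)=\|\rmD F_n-\rmD F_m\|_\mu$ for $\mm$-a.e.\ $\mu$. By claim 3, $(F_n)_n$ is a Cauchy sequence in $H^{1,q}$. Its limit is $F$, because $F_n\to F$ in $L^q$.
\end{proof}

\section{Failure of strong density}\label{sec:neg}

In this section $\B$ is a separable Banach space and $\omega$ is as in Theorem \ref{thm:neg}. By Theorem \ref{thm:rnp}(3), that theorem follows from Propositions \ref{prop:asplund} and \ref{prop:rnp} below. In both cases $\B$ is infinite dimensional, and the construction does not involve $q$.

\subsection{A lower bound for the minimal relaxed gradient}\label{sub:lower}
Let $T$ be either a point or $\{0,1\}$. Let $\Omega:=(T\times[0,1])^{\N}$, with points $z=(\sigma,u)=(\sigma_n,u_n)_{n\ge1}$, and let $\PP$ be the product of the uniform probability measures. Denote by $\mathcal F_n$ the $\sigma$-algebra generated by $(\sigma_k,u_k)_{k\le n}$.

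Consider a continuous map $\Psi:\Omega\to\B$ and positive numbers $L,\ell_n$ such that
\begin{equation}\label{eq:lipn}
\Psi\text{ is $L\ell_n$-Lipschitz in $u_n$ when the other variables are fixed.}
\end{equation}
The measure $\mm:=\Psi_\sharp\PP$ has compact support $X:=\Psi(\Omega)$. On $\Omega_n:=\{u_n\le1/2\}$, let $\tau_n^t$, $t\in[0,1]$, be the map that adds $t/2$ to $u_n$. For $h:X\to\R$ set
\[
\Delta_nh(z):=h(\Psi(\tau_n^1z))-h(\Psi(z)),\qquad z\in\Omega_n.
\]

\begin{lemma}\label{le:lower}
For every Borel $h\in H^{1,q}(\B,\mm)$, every $n$ and every $A\in\mathcal F_{n-1}$,
\begin{equation}\label{eq:lower}
\int_{A\cap\Omega_n}|\Delta_nh|\d\PP\le\frac{L\ell_n}2\int_A|\rmD h|\circ\Psi\d\PP.
\end{equation}
If the left hand side is at least $\kappa_n\ell_n\PP(A)$ for all such $n$ and $A$, and $\kappa_n\to\kappa$, then $|\rmD h|\ge2\kappa/L$ $\mm$-a.e.
\end{lemma}

\begin{proof}
The curves $t\mapsto\Psi(\tau_n^tz)$ have speed at most $L\ell_n/2$. Their law under $2\PP|_{\Omega_n}$ has marginals at most $2\mm$, so it is a test plan. Therefore
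\[
|\Delta_nh(z)|\le\frac{L\ell_n}2\int_0^1|\rmD h|(\Psi(\tau_n^tz))\d t\qquad\text{for $\PP$-a.e.\ }z\in\Omega_n.
\]
Each $\tau_n^t$ is a measure preserving injection of $A\cap\Omega_n$ into $A$, and \eqref{eq:lower} follows by integration.

Under the last hypothesis, letting $n\to\infty$ gives $\int_A|\rmD h|\circ\Psi\d\PP\ge(2\kappa/L)\PP(A)$ for every $A\in\bigcup_k\mathcal F_k$. By the monotone class theorem this holds for every Borel set $A$, which proves the last assertion.
\end{proof}

In both constructions the parameters are chosen inductively, subject to bounds on tails of series. Each bound is a positive number determined by earlier choices, and it concerns quantities that are chosen later and can be taken arbitrarily small. Only finitely many bounds are in force at each step. They can therefore all be met, by allotting a summable sequence of fractions of each bound to the later steps.

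\subsection{Spaces with non-separable dual}

\begin{proposition}\label{prop:asplund}
The conclusion of Theorem \ref{thm:neg} holds if $\B^*$ is not separable.
\end{proposition}

\begin{proof}
For some $\eps>0$, the unit ball of $\B^*$ contains an uncountable set $K$ whose points have mutual distances greater than $\eps$. The ball is compact and metrizable in the weak$^*$ topology. After discarding the countably many points of $K$ that are not condensation points, we may assume that $K$ has no weak$^*$ isolated points.

\smallskip
\emph{Claim 1.} There are unit vectors $v_s\in\B$, indexed by finite binary words, and a weak$^*$ continuous map $\sigma\mapsto\xi_\sigma$ from $\{0,1\}^\N$ to the unit ball of $\B^*$, such that
\begin{equation}\label{eq:tree}
\la\xi_\sigma-\xi_{\sigma'},v_s\ra\ge\eps\qquad\text{if $\sigma$ begins with $s0$ and $\sigma'$ with $s1$.}
\end{equation}

\emph{Proof of claim 1.} Fix a metric inducing the weak$^*$ topology of the ball. We define nonempty relatively open sets $U_s\subset K$, starting from $U_\emptyset=K$. The set $U_s$ contains two distinct points $\xi^0,\xi^1$, and we choose a unit vector $v_s$ with $\la\xi^0-\xi^1,v_s\ra>\eps$. Let $U_{s0},U_{s1}\subset U_s$ be relatively open neighbourhoods of $\xi^0,\xi^1$, of diameter at most $2^{-|s|}$, so small that this inequality holds on $U_{s0}\times U_{s1}$. Denoting by $\sigma|n$ the first $n$ digits of $\sigma$, we take as $\xi_\sigma$ the unique common point of the weak$^*$ closures of the sets $U_{\sigma|n}$.

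\smallskip
For $n=1,2,\dots$ we now choose, in this order, a number $\ell_n>0$, a vector
\[
w_n\notin V_n:=\spn\big(\{v_s:|s|\le n-1\}\cup\{w_1,\dots,w_{n-1}\}\big),
\]
and a functional $\lambda_n\in\B^*$ vanishing on $V_n$ with $\la\lambda_n,w_n\ra=1$. Writing $\rho_n:=\sum_{k>n}(\ell_k+\|w_k\|)$, we require
\begin{equation}\label{eq:small1}
\|\lambda_n\|_*\,\rho_n\le\tfrac13,\qquad\omega(\|w_n\|+2\rho_n)\le\ell_n/n.
\end{equation}
Take $T=\{0,1\}$ and
\[
\Psi(\sigma,u):=\sum_{n\ge1}\big(\ell_nu_n\,v_{\sigma|n-1}+\sigma_nw_n\big).
\]
The series converges uniformly, and \eqref{eq:lipn} holds with $L=1$. Let $X$ and $\mm$ be as in Subsection \ref{sub:lower}.

\smallskip
\emph{Claim 2.} The formula $f(\Psi(\sigma,u)):=\la\xi_\sigma,\Psi(\sigma,u)\ra$ defines a continuous function on $X$, which belongs to $H^{1,q}(\B,\mm)$ and satisfies $|\rmD f|\le1$.

\emph{Proof of claim 2.} By \eqref{eq:small1}, $|\la\lambda_n,\Psi(\sigma,u)\ra-\sigma_n|\le1/3$. So each digit $\sigma_n$ is a well defined and locally constant function of $x=\Psi(\sigma,u)\in X$. By claim 1, $f$ is well defined and continuous. Along any continuous curve in $X$ the sequence $\sigma$ is constant, and $f$ agrees there with a linear functional of norm at most $1$. We conclude by Theorem \ref{thm:ags} and Remark \ref{rem:inv}(i).

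\smallskip
\emph{Claim 3.} Inequality \eqref{eq:gap} holds with $c=\eps/4$.

\emph{Proof of claim 3.} Let $g\in H^{1,q}(\B,\mm)$ satisfy \eqref{eq:modulus} and put $h:=f-g$. Fix $n$, and let $z'$ be obtained from $z$ by changing the digit $\sigma_n$. This involution preserves $\PP$, commutes with $\tau_n^1$, and satisfies $\|\Psi(z)-\Psi(z')\|\le\|w_n\|+2\rho_n$. By \eqref{eq:small1},
\[
|\Delta_ng(z)-\Delta_ng(z')|\le2C\ell_n/n\qquad\text{for }z\in\Omega_n.
\]
On the other hand $\Delta_nf(z)=\frac12\ell_n\la\xi_\sigma,v_{\sigma|n-1}\ra$, so \eqref{eq:tree} gives $|\Delta_nf(z)-\Delta_nf(z')|\ge\eps\ell_n/2$. Hence
\[
|\Delta_nh(z)|+|\Delta_nh(z')|\ge\Big(\frac\eps2-\frac{2C}n\Big)\ell_n.
\]
For $A\in\mathcal F_{n-1}$, the set $A\cap\Omega_n$ is invariant under $z\mapsto z'$ and has measure $\PP(A)/2$. Integrating over it, we see that Lemma \ref{le:lower} applies with $\kappa=\eps/8$.
\end{proof}

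\subsection{Spaces without the Radon--Nikod\'ym property}
In this subsection $\B$ fails the Radon--Nikod\'ym property. We need oscillations that survive in the quotient by any finite dimensional subspace. The first lemma is a form of a known principle going back to Bourgain, namely that non-dentability is not removed by compact perturbations. We include a proof.

\begin{lemma}\label{le:bush}
There are $\delta\in(0,1]$ and a nonempty convex subset $K$ of the unit ball of $\B$ with the following property. For every finite dimensional subspace $V\subset\B$, each $v\in K$ is a finite convex combination $v=\sum_i\theta_iv_i$ of points of $K$ with
$\sum_i\theta_i\dist(v_i,V)\ge\delta$.
\end{lemma}

\begin{proof}
Let $\eps$ and $(M_k)_k$ be as in Theorem \ref{thm:rnp}(2), and let $K$ be the convex hull of the values of all the $M_k$. Let $(\phi_j)_j$ be a norming sequence in the unit ball of $\B^*$. Given $V$, the bounded submartingale $\dist(M_k,V)$ converges almost surely to some $\rho$, and the bounded martingales $\la\phi_j,M_k\ra$ converge almost surely.

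Fix a point at which all these sequences converge, and let $y_k\in V$ be a nearest point to $M_k$. The sequence $(y_k)_k$ is bounded in $V$, so along a subsequence $y_k\to y$ and $y_{k+1}\to y'$. Since $\la\phi_j,M_{k+1}-M_k\ra\to0$, we get $|\la\phi_j,y-y'\ra|\le2\rho$ for every $j$. Thus $\|y-y'\|\le2\rho$. Along the subsequence,
\[
\eps\le\limsup\|M_{k+1}-M_k\|\le2\rho+\|y-y'\|\le4\rho.
\]
So $\rho\ge\eps/4$ almost surely.

If $v$ is the value of some $M_j$ on an atom $E$, then $v=\mathbb E[M_k\mid E]$ for $k\ge j$, and $\mathbb E[\dist(M_k,V)\mid E]\ge\eps/5$ for large $k$. This is the required decomposition, with $\delta=\eps/5$. The property passes to convex combinations of such values.
\end{proof}

Let $\Gamma$ be the set of $\rmC^1$ curves $\gamma:[0,1]\to\B$ with $\gamma(0)=0$, with $\gamma'$ taking values in $K$, and with image contained in a finite dimensional subspace. These curves are $1$-Lipschitz.

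\begin{lemma}\label{le:zigzag}
Let $\gamma\in\Gamma$, let $V\subset\B$ be a finite dimensional subspace and let $\alpha>0$. There is $\tilde\gamma\in\Gamma$ with $\|\tilde\gamma-\gamma\|_\infty\le\alpha$ and
\[
\int_a^b\dist(\tilde\gamma'(s),V)\d s\ge\delta(b-a)-\alpha\qquad\text{for all }0\le a\le b\le1.
\]
\end{lemma}

\begin{proof}
Divide $[0,1]$ into $N$ equal intervals. In each of them pick a point $s$, write $\gamma'(s)=\sum_i\theta_iv_i$ as in Lemma \ref{le:bush}, and let $\beta$ take the values $v_i$ on consecutive subintervals of lengths $\theta_i/N$. The resulting step function satisfies
\[
\sup_t\Big\|\int_0^t(\beta-\gamma')\d s\Big\|\le\frac2N+\sup_{|s-s'|\le1/N}\|\gamma'(s)-\gamma'(s')\|,\qquad\int_a^b\dist(\beta,V)\d s\ge\delta(b-a)-\frac2N.
\]
Take $N$ so large that both errors are at most $\alpha/2$. By linear interpolation near the jumps, change $\beta$ on a set of measure at most $\alpha/4$ to make it continuous. Its values remain in $K$, and $\tilde\gamma(t):=\int_0^t\beta\d s$ has the required properties.
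\end{proof}

\begin{proposition}\label{prop:rnp}
The conclusion of Theorem \ref{thm:neg} holds if $\B$ fails the Radon--Nikod\'ym property.
\end{proposition}

\begin{proof}
Start from any $\gamma_0\in\Gamma$, and let $V_0$ be the span of its image. For $n=1,2,\dots$ make the following choices, in this order.
\begin{enumerate}[(1)]
\item A number $\ell_n\in(0,2^{-n}]$.
\item By Lemma \ref{le:zigzag}, a curve $\gamma_n\in\Gamma$, uniformly as close to $\gamma_{n-1}$ as we wish, such that
\begin{equation}\label{eq:osc}
\int_a^b\dist(\gamma_n'(s),V_{n-1})\d s\ge\delta(b-a)-2^{-n}\qquad\text{for all }0\le a\le b\le1.
\end{equation}
\item A number $r_n\in(0,1]$ such that
\begin{equation}\label{eq:uc}
\|\gamma_n'(s)-\gamma_n'(t)\|\le2^{-n}\qquad\text{whenever }|s-t|\le r_n.
\end{equation}
\item A vector $w_n$ outside the finite dimensional space $V_n':=V_{n-1}+\spn\gamma_n([0,1])$, and a functional $\lambda_n\in\B^*$ vanishing on $V_n'$ with $\la\lambda_n,w_n\ra=1$. We set $V_n:=V_n'+\R w_n$.
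\end{enumerate}
Put
\[
\zeta_n(s):=\gamma_n(s)-\gamma_{n-1}(s)+sw_n\quad(s\in[0,1]),\qquad\rho_n:=\sum_{k>n}\big(\ell_k+\|\zeta_k\|_\infty\big).
\]
The curve $\zeta_n$ takes values in $V_n$. Since $\ell_k$, $\|\gamma_k-\gamma_{k-1}\|_\infty$ and $\|w_k\|$ can be taken arbitrarily small, we can require that for every $n$
\begin{equation}\label{eq:small2}
\|w_n\|+\rho_n\le2^{-n}r_n,\qquad\|\lambda_n\|_*\,\rho_n\le2^{-n},\qquad\omega\Big(2\sum_{k\ge n}\|\zeta_k\|_\infty\Big)\le\frac{\ell_n}n.
\end{equation}
Let $T$ be a point, so that $\Omega=[0,1]^\N$, and define
\[
S_n(u):=\sum_{k\le n}\ell_ku_k,\qquad S(u):=\sum_{k\ge1}\ell_ku_k\in[0,1],\qquad\Psi(u):=\sum_{n\ge1}\zeta_n(S_n(u)).
\]
The series converge uniformly. As before, $X:=\Psi(\Omega)$ and $\mm:=\Psi_\sharp\PP$.

\smallskip
\emph{Claim 1.} Condition \eqref{eq:lipn} holds with $L=4$.

\emph{Proof of claim 1.} For $N\ge n$, the derivative in $u_n$ of the $N$-th partial sum of $\Psi$ is $\ell_n$ times
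\[
\sum_{k=n}^N\zeta_k'(S_k)=\gamma_N'(S_N)-\gamma_{n-1}'(S_n)+\sum_{k=n}^{N-1}\big(\gamma_k'(S_k)-\gamma_k'(S_{k+1})\big)+\sum_{k=n}^Nw_k.
\]
By \eqref{eq:small2}, $|S_{k+1}-S_k|\le\ell_{k+1}\le r_k$ and $\|w_k\|\le2^{-k}$. By \eqref{eq:uc}, each of the four terms on the right has norm at most $1$. Let $N\to\infty$.

\smallskip
\emph{Claim 2.} There is a continuous $\varphi:X\to[0,1]$ with $\varphi\circ\Psi=S$.

\emph{Proof of claim 2.} The functional $\lambda_n$ annihilates $\zeta_k$ for $k<n$, and $\la\lambda_n,\zeta_n(s)\ra=s$. By \eqref{eq:small2}, $|\la\lambda_n,\Psi(u)\ra-S_n(u)|\le2^{-n}$. So the functionals $\lambda_n$ converge uniformly on $X$, and their limit is the required function.

\smallskip
\emph{Claim 3.} Every continuous curve in $X$ joining $x$ to $y$ has length at least $\delta|\varphi(y)-\varphi(x)|$.

\emph{Proof of claim 3.} Modulo $V_{n-1}$, the vector $\Psi(u)-\gamma_n(S(u))$ equals
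\[
\gamma_n(S_n)-\gamma_n(S)+S_nw_n+\sum_{k>n}\zeta_k(S_k),
\]
which has norm at most $\|w_n\|+\rho_n$. By \eqref{eq:small2},
\begin{equation}\label{eq:near}
\dist\big(x'-\gamma_n(\varphi(x')),V_{n-1}\big)\le2^{-n}r_n\qquad\text{for every }x'\in X.
\end{equation}
We may assume $a:=\varphi(x)<b:=\varphi(y)$. Take $a=t_0<\dots<t_N=b$ with $t_i-t_{i-1}\le r_n$ and $N\le2/r_n$. Since $\varphi$ is continuous, the curve passes, in this order, through points $x_0,\dots,x_N$ with $\varphi(x_i)=t_i$.

By \eqref{eq:uc}, for every $s\in[t_{i-1},t_i]$ the vector $\gamma_n(t_i)-\gamma_n(t_{i-1})$ differs from $(t_i-t_{i-1})\gamma_n'(s)$ by at most $2^{-n}(t_i-t_{i-1})$. Taking distances from $V_{n-1}$, averaging in $s$ and using \eqref{eq:near}, we find
\begin{align*}
\|x_i-x_{i-1}\|&\ge\dist\big(\gamma_n(t_i)-\gamma_n(t_{i-1}),V_{n-1}\big)-2^{1-n}r_n\\
&\ge\int_{t_{i-1}}^{t_i}\dist(\gamma_n'(s),V_{n-1})\d s-2^{-n}(t_i-t_{i-1})-2^{1-n}r_n.
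\end{align*}
Summing over $i$ and using \eqref{eq:osc}, the length is at least $\delta(b-a)-6\cdot2^{-n}$. Let $n\to\infty$.

\smallskip
By claim 3, Theorem \ref{thm:ags} and Remark \ref{rem:inv}(i), the function $f:=\delta\varphi$ belongs to $H^{1,q}(\B,\mm)$ and $|\rmD f|\le1$.

\smallskip
\emph{Claim 4.} Inequality \eqref{eq:gap} holds with $c=\delta/8$.

\emph{Proof of claim 4.} By claim 2, $\Delta_nf=\delta\ell_n/2$. A change of $u_n$ affects only the terms of $\Psi$ with index $k\ge n$, so it moves $\Psi$ by at most $2\sum_{k\ge n}\|\zeta_k\|_\infty$. If $g$ satisfies \eqref{eq:modulus}, then \eqref{eq:small2} gives $|\Delta_ng|\le C\ell_n/n$. Hence
\[
|\Delta_n(f-g)|\ge\Big(\frac\delta2-\frac Cn\Big)\ell_n\qquad\text{on }\Omega_n,
\]
and Lemma \ref{le:lower} applies with $\kappa=\delta/4$ and $L=4$.
\end{proof}

\section{The characterization, differentials and separability}\label{sec:cons}

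\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:rnp}(3) and \ref{thm:pos} show that (a) implies (b). The implications (b)$\Rightarrow$(c) and (d)$\Rightarrow$(e) are trivial. The function $x\mapsto F(\delta_x)$ belongs to $\rmC_b^1(\B)$ if $F\in\cyl$, and to $\Lip_b(\B)$ if $F\in\Lip_b(\prob_p(\B))$. So Remark \ref{rem:inv}(iii) gives (b)$\Rightarrow$(d) and (c)$\Rightarrow$(e). If (a) fails, Theorem \ref{thm:neg} with $\omega(r)=r$ gives a Sobolev function at distance at least $c$ from $\Lip_b(\B)$, and (e) fails.
\end{proof}

On a weighted reflexive space, the differentials of Sobolev functions are represented by $\B^*$-valued fields \cite{Savare,PR}. Condition (a) is also the exact condition for such a representation. Let us call a \emph{differential} of $f\in H^{1,q}(\B,\mm)$ any strongly measurable map $\xi:\B\to\B^*$ such that
\begin{equation}\label{eq:diff}
|\rmD(f-\phi)|\le\|\xi-\nabla\phi\|_*\quad\mm\text{-a.e.,}\qquad\text{for every }\phi\in\rmC^1_b(\B).
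\end{equation}

\begin{corollary}
Let $\B$ be a separable Banach space and $q\in(1,+\infty)$. Condition {\rm(a)} holds if and only if, for every finite Borel measure $\mm$ on $\B$, every $f\in H^{1,q}(\B,\mm)$ has a differential.
\end{corollary}

\begin{proof}
Assume (a). Theorem \ref{thm:pos}, applied to a measure concentrated on Dirac masses, gives $\phi_n\in\rmC^1_b(\B)$ with $\phi_n\to f$ in $H^{1,q}$ and $\nabla\phi_n\to\xi$ in $L^q(\B,\mm;\B^*)$. Passing to the limit in $|\rmD(\phi_n-\phi)|\le\|\nabla\phi_n-\nabla\phi\|_*$ gives \eqref{eq:diff}.

If (a) fails, take $\mm,f,c$ from Theorem \ref{thm:neg} with $\omega(r)=r$, and suppose that $f$ has a differential $\xi$. Since $\xi$ is essentially separably valued, there is $\lambda\in\B^*$ with $\|\xi-\lambda\|_*<c$ on a set of positive measure. A smooth truncation of $\lambda$ gives $\phi\in\rmC^1_b(\B)$ with $\nabla\phi=\lambda$ on the compact support of $\mm$. Then \eqref{eq:diff} contradicts \eqref{eq:gap}.
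\end{proof}

The next result shows that Theorem \ref{thm:pos} cannot be deduced from reflexivity of the Sobolev space.

\begin{corollary}\label{cor:sep}
Let $\B$ satisfy {\rm(a)} and let $p,q\in(1,+\infty)$. Then $H^{1,q}(\prob_p(\B),W_p,\mm)$ is separable for every finite Borel measure $\mm$. If $\B$ is not reflexive, this space fails to be reflexive for some $\mm$.
\end{corollary}

\begin{proof}
Let $s:=\max\{p',q\}$. The pairs $(F,\rmD F)$, $F\in\cyl$, form a subspace of the separable space $L^q(\mm)\times L^s(\bmm;\B^*)$. By Theorem \ref{thm:sodini} and Jensen's inequality, the norm of this space controls the Sobolev norm of $F$. So $\cyl$ is separable in $H^{1,q}$, and it is dense by Theorem \ref{thm:pos}.

For the second assertion, by Remark \ref{rem:inv}(iii) it is enough to find a measure on $\B$. Let $(x_n)_n$ be dense in the unit sphere, and use Subsection \ref{sub:lower} with $\Psi(u)=\sum_n2^{-n}u_nx_n$, $\ell_n=2^{-n}$ and $L=1$. For $\lambda\in\B^*$, inequality \eqref{eq:lower} with $A=\Omega$ gives $\int|\rmD\lambda|\d\mm\ge\frac12|\la\lambda,x_n\ra|$ for all $n$. Hence
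\[
\tfrac12\|\lambda\|_*\le\|\lambda\|_{H^{1,q}(\B,\mm)}\le2\|\lambda\|_*,
\]
and the Sobolev space contains an isomorphic copy of the non-reflexive space $\B^*$.
\end{proof}

Finally, the restriction $p>1$ in Theorem \ref{thm:main} is necessary, even over the real line.

\begin{corollary}
For every separable Banach space $\B\ne\{0\}$ there is a probability measure $\mm$ on $\prob_1(\B)$ such that, for every $q\in(1,+\infty)$, bounded Lipschitz functions are not strongly dense in $H^{1,q}(\prob_1(\B),W_1,\mm)$.
\end{corollary}

\begin{proof}
The space $\prob_1(\R)$ embeds isometrically in $\prob_1(\B)$. By Theorem \ref{thm:neg} for $\ell^1$ and Remark \ref{rem:inv}, it suffices to find a bi-Lipschitz embedding of the unit ball of $\ell^1$ into $\prob_1(\R)$. The map $x\mapsto(x_1^+,x_1^-,x_2^+,x_2^-,\dots)$ embeds this ball isometrically into $Q:=\{x\in\ell^1:x\ge0,\ \|x\|_1\le1\}$. For $x\in Q$ put
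\[
\mu_x:=\delta_0+\sum_{n\ge1}4^{-n}x_n(\delta_{4^n}-\delta_0)\in\prob_1(\R).
\]
Given $x,y\in Q$, let $t_n:=\sum_{k\ge n}4^{-k}(x_k-y_k)$ and $\Sigma:=\sum_n4^n|t_n|$. Since $W_1$ is the $L^1$ distance between distribution functions, $\frac34\Sigma\le W_1(\mu_x,\mu_y)\le\Sigma$. The definition of $t_n$ gives $\Sigma\le\frac43\|x-y\|_1$, and the identity $x_n-y_n=4^n(t_n-t_{n+1})$ gives $\|x-y\|_1\le\frac54\Sigma$. So $x\mapsto\mu_x$ is bi-Lipschitz.
\end{proof}

\end{document}
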